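\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Elementary abelian groups of odd order and rank $7$ are DCI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\G{\mathcal{G}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\De{\Delta}
\def\f{\varphi}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rad}{rad}
\newcommand{\sg}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
We prove that $\Z_p^7$ is a DCI-group for every odd prime $p$, and that $\Z_5^8$ is not a CI-group. Together with the known examples over $\Z_3^8$, this shows that an elementary abelian $3$-group or $5$-group is a DCI-group, or a CI-group, precisely when its rank is at most $7$.
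\end{abstract}

\maketitle

\section{Introduction}

For a subset $C$ of a finite group $H$, the arcs of the \emph{Cayley digraph} $\Cay(H,C)$ are the pairs $(x,cx)$ with $x\in H$ and $c\in C$. One calls $H$ a \emph{DCI-group} if $\Cay(H,C)\cong\Cay(H,C')$ holds only when an automorphism of $H$ maps $C$ onto $C'$. It is a \emph{CI-group} if this is true for inverse-closed sets, that is, for undirected graphs. Both properties pass to subgroups. The problem of classifying these groups is due to Babai and Frankl \cite{BF}.

Elementary abelian groups are central to this problem. For instance, every DCI-group of odd order is a direct product of such groups \cite[Corollary~1]{P}. Let $d(p)$ be the largest $n$ for which $\Z_p^n$ is a DCI-group. The lower bound for $d(p)$ has been raised one step at a time: to $2$ in \cite{G}, to $3$ in \cite{AN,D}, to $4$ by Hirasaka and Muzychuk \cite{HM}, and to $5$ by Feng and Kov\'acs \cite{FK}. Muzychuk \cite{Mu} showed that $d(p)$ is finite. His bound was improved by Spiga \cite{Sp7}, and then by Somlai \cite{So} to $d(p)\le 2p+2$; a further improvement by one is reported in \cite{P}. It is known that $d(2)=5$ \cite{CL,N}. The group $\Z_3^8$ is neither a DCI-group \cite{Sp9} nor a CI-group \cite{Mo}.

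P\'alfy \cite[Problem~1]{P} lists the determination of $d(p)$ among the three main open problems on DCI-groups. Its value has not been known for any odd prime, and he records the ranks $6$ and $7$ as open even for $p=3$. We settle both ranks for all odd primes, and we determine $d(3)$ and $d(5)$.

\begin{thm}\label{T1}
If $p$ is an odd prime and $n\le7$, then $\Z_p^n$ is a DCI-group.
\end{thm}

\begin{thm}\label{T2}
For $p\in\{3,5\}$ the following are equivalent: $\Z_p^n$ is a DCI-group; $\Z_p^n$ is a CI-group; $n\le 7$.
\end{thm}

Write $H_R$ for the group of translations of $H$. A permutation group is \emph{$2$-closed} if it contains every permutation preserving each of its orbits on ordered pairs. As in \cite{HM}, $H$ is a \emph{CI$^{(2)}$-group} if, in every $2$-closed group containing $H_R$, all regular subgroups isomorphic to $H$ are conjugate. Such a group is a DCI-group by Babai's criterion \cite{B}, so Theorem~\ref{T1} follows from the next statement.

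\begin{thm}\label{T3}
If $p$ is an odd prime and $n\le7$, then $\Z_p^n$ is a CI$^{(2)}$-group.
\end{thm}

Like \cite{FK,HM}, we use Schur rings (S-rings), a method introduced into the subject by Klin and P\"oschel \cite{KP}. We do not classify the S-rings, however. We first make an isomorphism commute with scalar multiplication, and then study it through its finite differences. No computer calculation is needed, nor are the earlier results on smaller ranks.

Section~2 collects preliminaries, and Section~3 reduces Theorem~\ref{T3} to a statement about homogeneous maps (Theorem~\ref{T4}). Section~4 treats the maps $(x,u)\mapsto(x,u+F(x))$, which are the source of the counterexamples in \cite{Mu,So,Sp7}. Section~5 provides tools for the other maps, and Theorem~\ref{T4} is proved in Sections~6 and~7. The example over $\Z_5^8$ is given in Section~8.

\section{Preliminaries}

Throughout, $p$ is an odd prime, vector spaces are finite-dimensional over $\F_p$, and maps act on the left.

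\subsection{Homogeneous functions}

For a function $F:V\to U$ between vector spaces, put $\De_vF(x)=F(x+v)-F(x)$. We call $F$ \emph{$Y$-invariant} if $\De_yF=0$ for all $y\in Y$, \emph{affine along $v$} if $\De_v^2F=0$, and \emph{homogeneous} if $F(\lambda x)=\lambda F(x)$ for all $\lambda\in\F_p$. In the reduced polynomial of a homogeneous function, every monomial has degree $\equiv1\pmod{p-1}$.

\begin{lem}\label{hom}
Let $F:V\to U$ be homogeneous.
\begin{enumerate}[(i)]
\item If $\De_vF$ is affine, then it is constant.
\item If $\De_vF$ is constant and $F$ is linear on a hyperplane not containing $v$, then $F$ is linear. Such a hyperplane always exists if $\dim V=2$ and $v\ne0$.
\item If $t$ is a linear form, $t(v)=0$ and $\De_vF$ is $(\ker t)$-invariant, then $\De_vF=F(v)+t^{p-1}u$ for some $u\in U$.
\item If $\dim V\le4$ and $F$ is nonlinear but affine along each vector of a basis, then $p=3$, and the nonlinear monomials of $F$ in this basis are products of three distinct variables.
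\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the identity
\begin{equation}\label{even}
\De_vF(-v-x)=\De_vF(x).
\end{equation}
Part (ii) is clear. In (iii), $F$ is affine along $v$, so $\De_vF(\lambda x)=\De_vF(x)$ for $\lambda\ne0$. In (iv), all monomials of $F$ are square-free.
\end{proof}

\begin{lem}\label{two}
Let $\dim U=2$ and let $\beta:V\to U$ be any function. Suppose that $V=\sum X_\f$, where $\f$ runs over some pairwise non-proportional nonzero forms on $U$, and that $\De_v(\f\beta)$ is constant for $v\in X_\f$. Put $X^\f=\sum_{\psi\ne\f}X_\psi$ and $E=\bigcap X^\f$. Then $\De_v\beta$ is $X^\f$-invariant for $v\in X_\f$, and
$$V/E=\bigoplus(X_\f+E)/E,\qquad \beta=\alpha+\sum\beta_\f,$$
where $\alpha$ is affine, and $\beta_\f$ is $X^\f$-invariant with values in $\ker\f$.
\end{lem}

\begin{proof}
If $v\in X_\f$ and $v'\in X_\psi$ with $\psi\ne\f$, then $\De_v\De_{v'}\beta$ is annihilated by $\f$ and $\psi$, so it is zero. Hence $\De_d\beta$ is constant for $d\in E$. If $\sum v_\f\in E$ with $v_\f\in X_\f$, then $v_\f\in X_\f\cap X^\f\le E$, which gives the direct sum. Write $V=E\oplus\bigoplus X'_\f$ with $X'_\f\le X_\f$. The mixed second differences of $\beta$ between these summands vanish, $\beta$ is affine on $E$, and $\f\beta$ is affine on $X'_\f$. The formula for $\beta$ follows.
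\end{proof}

\subsection{S-rings}

Let $H$ be a vector space, and let $\Gamma$ be a $p$-group of permutations of $H$ containing $H_R$. The orbits of the stabilizer $\Gamma_0$ are the \emph{basic sets} of an S-ring $\A=V(H,\Gamma_0)$. A subspace which is a union of basic sets is an \emph{$\A$-subgroup}. We use the following standard facts, see \cite[Chapter~IV]{W} and \cite[Section~2]{FK}.

If $X$ is a union of basic sets, then $\sg X$ and $\rad X=\{h:X+h=X\}$ are $\A$-subgroups. So are sums and intersections of $\A$-subgroups. The cosets of an $\A$-subgroup $W$ are blocks for $\Gamma$, and the basic sets in $H/W$ are the images of those in $H$. A vector is \emph{thin} if $\Gamma_0$ fixes it, and a subspace is thin if all its vectors are. The thin vectors form an $\A$-subgroup. If $w$ is thin and $T$ is basic, then $T+w$ is basic, so
\begin{equation}\label{radical}
T\cap(T+w)\ne\emptyset\ \Longrightarrow\ w\in\rad T.
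\end{equation}
Since $\Gamma_0$ is a $p$-group, every nonzero $\A$-subgroup contains a nonzero thin vector. Hence any chain of $\A$-subgroups refines to one with $1$-dimensional factors.

Let $T_v$ be the basic set containing $v$, and put
$$Y_v=\sg{T_v},\qquad N_v=\rad T_v,\qquad D_v=\sg{T_v-T_v}.$$
Thus $D_v$ is the least $\A$-subgroup modulo which $v$ is thin. If $D_v$ is thin, then $T_v=v+D_v$. The vectors $v$ with $D_v$ thin form an $\A$-subgroup $Z_2$, and every non-thin $\A$-subgroup contains a non-thin vector of $Z_2$.

For an $\A$-subgroup $Y$, let $D(Y)=\sum_{y\in Y}D_y$. Then $D(X+Y)=D(X)+D(Y)$, and $D(Y)$ lies in every maximal $\A$-subgroup of $Y$. Therefore
\begin{equation}\label{frat}
X+D(Y)\ne Y\quad\text{for every $\A$-subgroup }X<Y.
\end{equation}
For $v\neq0$, the only maximal $\A$-subgroup of $Y_v$ is $D_v$.

\section{On CI-S-rings and homogeneous maps}

\begin{defi}
A homogeneous bijection $f:H\to K$ of vector spaces is \emph{admissible} if $\Gamma=\sg{H_R,f^{-1}K_Rf}$ is a $p$-group. The notation of Section~2.2 then refers to this group. A linear map $L$ with values in $K$ is \emph{valid} at $v$ if $L(v)\in f(T_v)$. It is a \emph{linearization} of $f$ if it is valid on all of $H$.
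\end{defi}

\begin{prop}\label{reduction}
If all admissible maps in dimension $n$ have linearizations, then $\Z_p^n$ is a CI$^{(2)}$-group.
\end{prop}

\begin{proof}
Let $P$ be a $2$-closed group on $H=\F_p^n$ containing $H_R$ and a second regular elementary abelian subgroup. Write the latter as $f^{-1}K_Rf$, where $f:H\to K$ is a bijection with $f(0)=0$. The $2$-closure of a $p$-group is a $p$-group \cite[Proposition~2.3]{FK}. So by Sylow's theorem we may assume that $P$ is a $p$-group.

The orbit of $P$ on pairs which corresponds to a basic set $T$ of $V(H,P_0)$ is described both by $y-x\in T$ and by $f(y)-f(x)\in f(T)$. So the sets $f(T)$ are the basic sets of an S-ring over $K$ with the same structure constants. Let $q\ne p$ be a prime. Then $qT$ is basic \cite[Theorem~23.9]{W}, and in the group ring the $q$th power of the sum of $T$ is congruent modulo $q$ to the sum of $qT$. It follows that $f(qT)=qf(T)$. Hence $f(\lambda T)=\lambda f(T)$ for every $\lambda\in\F_p^*$.

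Let $\mu$ be multiplication by a primitive root $\lambda$ on $H$, and let $\mu'(x)=f^{-1}(\lambda f(x))$. These two maps induce the same permutation of the orbits of $P$ on pairs. Thus they normalize $P_0$, and $\mu^{-1}\mu'\in P_0$. Both have order $p-1$, so the Schur--Zassenhaus theorem gives $\gamma\in P_0$ with $\gamma^{-1}\mu'\gamma=\mu$. Replacing $f$ by $f\gamma$, we may assume that $f$ is admissible.

A linearization $L$ of $f$ is injective, so it maps each $T_v$ onto $f(T_v)$. Then $f^{-1}L$ preserves the orbits of $\Gamma\le P$ on pairs. Hence it lies in $P$, and it conjugates $H_R$ to $f^{-1}K_Rf$.
\end{proof}

Theorem~\ref{T3} is therefore a consequence of the following result.

\begin{thm}\label{T4}
Every admissible map in dimension at most $7$ has a linearization.
\end{thm}

Let $f$ be admissible and let $W$ be an $\A$-subgroup. Then $f(W)$ is a subspace and $f(x+W)=f(x)+f(W)$. Both $f|_W$ and the induced map $H/W\to K/f(W)$ are admissible. The basic sets of $f|_W$ are contained in those of $f$. For elements of $K$, ``modulo $W$'' means modulo $f(W)$. If $W$ is thin, we identify it with $f(W)$.

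\begin{lem}\label{basic}
Let $f$ be admissible.
\begin{enumerate}[(i)]
\item $\Gamma_0$ is generated by the maps $\gamma_x:v\mapsto f^{-1}(\De_vf(x))$. In particular, $v$ is thin if and only if $\De_vf$ is constant. Moreover, $f(x)+f(y)\in f(T_{x+y})$.
\item If $z\in Z_2$, then $\De_zf$ is $Y_v$-invariant modulo $D_z\cap N_v$, for every $v$.
\item If $\dim H\le2$, then $f$ is linear. Hence no quotient of $H$ by an $\A$-subgroup of codimension at least $2$ is spanned by one basic set.
\end{enumerate}
\end{lem}

\begin{proof}
(i): The Schreier generators of $\Gamma_0$ for the transversal $H_R$ are the maps $\gamma_{x'}^{-1}\gamma_x$. Also, $f(x)+f(y)=\De_{x+y}f(-y)$.

(ii): For $y\in T_v$, the values $\De_yf(x+z)$ and $\De_yf(x)$ lie in $f(T_v)$. Their difference $\De_y\De_zf(x)$ lies in the thin subspace $D_z$. Now apply \eqref{radical}.

(iii): Apply Lemma~\ref{hom}(ii) to a nonzero thin vector. Thus any quotient of dimension at least $2$ has a thin quotient of dimension $2$.
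\end{proof}

\section{Maps which are linear modulo a thin subgroup}

Let $F:V\to U$ be homogeneous. A \emph{constraint} is a pair $(v,\f)\in V\times U^*$ such that $\De_v(\f F)$ is constant. A \emph{solution} for $F$ is a linear map $L:V\to U$ with $\f L(v)=\f F(v)$ for all constraints. A \emph{solution on} a subspace $Y$ is a linear map $Y\to U$ satisfying the equations with $v\in Y$.

Suppose that an admissible map $f$ is linear modulo a thin subspace $U$. Then $f=\lambda+F$, where $\lambda$ is linear and $F:H/U\to U$ is homogeneous. The basic set $T_v$ is the coset of the span of all $\De_vF(x)-F(v)$ which contains $v$. So the linearizations of $f$ are the maps $\lambda+L$ with $L$ a solution for $F$.

\begin{thm}\label{linear}
If $\dim V+\dim U\le7$, then every homogeneous $F:V\to U$ has a solution.
\end{thm}

We need four lemmas, all of which are used again later. A \emph{relation} is an identity $\sum v_i\otimes\f_i=0$ between constraints, and its \emph{value} is $\sum\f_iF(v_i)$. A solution exists if and only if all relations have value $0$. If $\dim U=1$, a solution is only required to agree with $F$ on one subspace, on which $F$ is linear. In that case every solution on a subspace extends to $V$.

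\begin{lem}\label{triple}
Let a linear map $L$ agree with $F$ on a basis $v_1,v_2,\dots$ of $V$. Then $L$ satisfies every constraint $(v,\f)$ in which $v$ has at most two nonzero coordinates. If $\dim V=3$ and $\De_{v_1}\De_{v_2}\De_{v_3}F=0$, then $L$ is a solution.
\end{lem}

\begin{proof}
Put $P=\f(F-L)$. This function vanishes on the axes, and $P(v)=P(x)+P(v-x)$ for all $x$. This proves the first claim. If $v=x+y+z$ with $x,y,z$ on the three axes, then $P(x+y)=P(x+z)=P(y+z)=P(v)$. So $0=\De_x\De_y\De_zP(0)=-2P(v)$.
\end{proof}

\begin{lem}\label{pencil}
Let $\dim U=2$, and let $\f_1,\f_2$ be a basis of $U^*$.
\begin{enumerate}[(i)]
\item If $\f_iF$ is linear on a subspace $Y_i$ for $i=1,2$, then some solution satisfies $\f_iL=\f_iF$ on $Y_i$ for $i=1,2$.
\item If $\f_1F$ is linear on a subspace $Y$, then $\f_2F$ is linear on a subspace $X\le Y$ with the following property: every linear $L:Y\to U$ with $\f_1L=\f_1F$ on $Y$ and $\f_2L=\f_2F$ on $X$ extends to a solution.
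\item Every solution for $\f_1F$ equals $\f_1L$ for some solution $L$ for $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal L\le V\otimes U^*$ be spanned by the constraints. Write $\tau\in\mathcal L$ as $\tau=\sum v_\f\otimes\f=y_1\otimes\f_1+y_2\otimes\f_2$, where the $(v_\f,\f)$ are constraints and the $\f$ are pairwise non-proportional. On the span of the $v_\f$, Lemma~\ref{two} expresses $F$ as an affine function plus functions of single coordinates. By homogeneity $F$ is linear there, so
$$\textstyle\sum\f F(v_\f)=\f_1F(y_1)+\f_2F(y_2).$$
This number therefore defines a linear form on $\mathcal L$, and the solutions are the extensions of that form to $V\otimes U^*$. Part (i) follows. So does (ii), with $X$ the set of all $y_2$ arising from $\tau\in\mathcal L\cap(Y\otimes U^*)$.

For (iii), it suffices to show that $(y,\f_1)$ is a constraint whenever $y\otimes\f_1=\sum v_\f\otimes\f$. We may assume that no $\f$ is proportional to $\f_1$. Evaluation on $\ker\f_1$ shows that each $v_\f$ is a combination of the others. By Lemma~\ref{two}, $F$ is affine on every coset of their span. Hence $\De_y(\f_1F)=\sum\De_{v_\f}(\f F)$ is constant.
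\end{proof}

In the next two lemmas $\dim V=3$, and we use the language of the projective plane. A \emph{quadrangle} is a set of four points with no three collinear. Its three diagonal points are not collinear, because $p$ is odd.

Let $\cF$ be the space of the functions $\f F$ modulo linear forms. A nonzero $P\in\cF$ is a \emph{cone} with \emph{vertex} $v\neq0$ if $\De_vP$ is constant. By Lemma~\ref{hom}(ii), the vertex is unique as a projective point. Up to a linear form, a cone is a function of two variables, so it is given by a form of degree $p$. Here linear functions are given by $p$th powers. A form $P$ of degree $p$ is determined by its values, and $\De_vP$ is constant if and only if the formal derivative $\partial_vP$ vanishes.

\begin{lem}\label{cones}
\begin{enumerate}[(i)]
\item If cones with distinct vertices satisfy a linear dependence with nonzero coefficients, then no line contains all the vertices except exactly one.
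\item Three dependent cones with distinct vertices have their vertices on a line $t=0$, and they span $\{t^{p-1}y:y\in V^*\}$. No nonzero member of this space is affine along a point off the line.
\item If $\dim\cF\le3$ and four vertices form a quadrangle, then there is no other vertex.
\item Let $v_0,\dots,v_k$ be collinear, and let $v_0\otimes\f_0=\sum_{i\ge1}v_i\otimes\f_i$, where the terms on the right are constraints. Then $(v_0,\f_0)$ is a constraint, and $\f_0F(v_0)=\sum_{i\ge1}\f_iF(v_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Denote the cones by $P_i$ and their vertices by $v_i$.

(i): A cone is linear on every line through its vertex. So the exceptional cone would be linear on a line missing its vertex, contrary to Lemma~\ref{hom}(ii).

(ii): The vertices are collinear by (i). The function $\De_{v_2}P_1$ is invariant under $v_1$ and $v_3$. Lemma~\ref{hom}(ii),(iii) now gives $P_1=t^{p-1}y$ in $\cF$, and likewise for the other two cones. The last claim is immediate.

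(iii): By (i), $P_1\in\sg{P_2,P_3,P_4}$, so $\De_{v_2}\De_{v_3}\De_{v_4}P_1=0$. Suppose that a fifth vertex $v_5$ lies on a side, say $v_1v_2$. A dependence between $P_1,P_2,P_3,P_5$ cannot involve $P_3$. Then $P_1=t^{p-1}y$ by (ii), and the above third difference is nonzero. If $v_5$ lies on no side, then $P_1$ is annihilated by the product of any three of $\partial_{v_2},\dots,\partial_{v_5}$. Modulo $\partial_{v_1}$ these products span all third derivatives, so $P_1$ is a $p$th power. Both cases are impossible.

(iv): We have $\partial_{v_0}(\f_0F)=\sum\partial_{v_i}(\f_iF)=0$. Now apply Lemma~\ref{triple} to the line.
\end{proof}

\begin{lem}\label{extend}
Suppose that $\dim U=\dim\cF\le3$, and let $\ell$ be a line. Unless there is a quadrangle of vertices off $\ell$, every solution on $\ell$ extends to $V$.
\end{lem}

\begin{proof}
Let $\ell=\ker t$, and scale the vertices off $\ell$ so that $t(v)=1$. We must check that a solution on $\ell$ takes the required value on each sum of constraints $\tau=\sum v_i\otimes\f_i\in\ell\otimes U^*$ with $v_i\notin\ell$. The condition on $\tau$ says that $\sum\f_i=0$. It suffices to consider minimal dependences, and these involve at most four vertices. By Lemma~\ref{cones}(i) and the assumption, the vertices lie on a line $\ell'$. Then $\tau\in(\ell\cap\ell')\otimes U^*$, and Lemma~\ref{cones}(iv) applies.
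\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Take a counterexample with $\dim V+\dim U$ minimal, and a relation $\sum v_i\otimes\f_i=0$ with nonzero terms and nonzero value. By minimality, the $v_i$ span $V$ and the $\f_i$ span $U^*$. Also, no $\De_vF$ with $v\ne0$ is constant, and no $\f F$ with $\f\ne0$ is linear: otherwise, after subtracting a linear map, we could pass to $V/\sg v$ or to $\ker\f$. By Lemmas~\ref{triple} and \ref{pencil}, both dimensions are at least $3$.
\smallskip

\noindent{\bf Case 1.} $\dim U=3$ and $\dim V\le4$.
\smallskip

Merging terms, we assume that the $\f_i$ are distinct points of the projective plane of $U^*$. For a line $m$ of this plane, let $V(m)=\sg{v_j:\f_j\notin m}$. We claim that \emph{each $\f_i$ lies on at least three lines $m$ with $v_i\notin V(m)$}.

Apply Lemma~\ref{two} to $\beta=\De_{v_i}F-F(v_i):V\to\ker\f_i$, with the subspaces $\sg{v_j:j\ne i,\ \f_j\in m}$ for the lines $m$ through $\f_i$. We get $\beta=\alpha+\sum\beta_m$, where $\beta_m$ is $V(m)$-invariant and takes values in the annihilator $m^\perp$.

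Suppose that $v_i\in V(m)$. For distinct $\f_j,\f_k\in m\setminus\{\f_i\}$, the function $\De_{v_j}\De_{v_k}F$ is $V(m)$-invariant, so $\De_{v_j}\De_{v_k}\beta_m=0$. By the relation, $V$ is spanned by $V(m)$ and these $v_k$ with $k\neq j$. Hence each $\De_{v_j}\beta_m$ is constant, and $\beta_m$ is affine. We absorb such terms into $\alpha$.

Assume that at most two terms $\beta_m$ remain. Both $\beta$ and $\alpha$ have sum zero on each coset of $\sg{v_i}$, hence so does each $\beta_m$. Thus $\beta_m=\De_{v_i}k_m$ for a $V(m)$-invariant function $k_m:V\to m^\perp$. Then $F-\sum k_m$ is a polynomial of degree at most $2$ plus a $v_i$-invariant function. Apply the projection
$$\textstyle(\pi k)(x)=-\sum_{\lambda\ne0}\lambda^{-1}k(\lambda x)$$
onto homogeneous functions, which annihilates constants and quadratic forms. For $F'=F-\sum\pi k_m$ we find that $\De_{v_i}F'$ is constant. Our relation is also a relation for $F'$, with the same value. This contradicts minimality and proves the claim.

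The \emph{support} of $\xi\in V^*$ is $\{\f_j:\xi(v_j)\ne0\}$. If $\xi\ne0$, it has at least three points, since $\sum\xi(v_j)\f_j=0$. By the claim there are distinct lines $m_1,m_2,m_3$ through $\f_i$, and forms $\xi_k$ whose supports contain $\f_i$ and lie in $m_k$. Let $\f_j\ne\f_i$ belong to the support of $\xi_1$. Choose $\eta,\eta'$ in the same way for two lines through $\f_j$ other than $m_1$.

As $\dim V\le4$, there is a nontrivial identity $b\eta+b'\eta'=\sum c_k\xi_k$. A third point in the support of $\xi_1$ shows that $c_1=0$. Neither side can be zero, so evaluation at $v_i$ and $v_j$ gives $bb'c_2c_3\ne0$. The common support of the two sides therefore has at least four points. So it is the quadrangle cut out on $m_2,m_3$ by the two lines through $\f_j$, and $\f_i,\f_j$ are diagonal points of it. This quadrangle depends only on $\xi_2$ and $\xi_3$. Varying $j$, we obtain three collinear diagonal points, a contradiction.
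\smallskip

In the remaining cases $\dim V=3$ and $\dim U=4$. We now merge terms so that the $v_i$ form a set $\Sigma$ of distinct points, and put $P_i=\f_iF$. By Lemma~\ref{cones}(iv), $\Sigma$ is not contained in two lines.
\smallskip

\noindent{\bf Case 2.} $\dim V=3$, $\dim U=4$ and $p\ge5$.
\smallskip

Let $v_1,v_2,v_3\in\Sigma$ be non-collinear, and let $\Pi=\sg{P_1,P_2,P_3}$, a space of dimension $3$. By Lemma~\ref{triple}, $\partial_{v_1}\partial_{v_2}\partial_{v_3}F\ne0$. This derivative is a fixed vector times a form $k$ of degree $p-3>0$, and $\partial_{v_j}k=0$ whenever $P_j\notin\Pi$. So these $v_j$ lie on a line $\ell$. By the relation there are at least three of them.

The set $O=\Sigma\setminus\ell$ is not collinear, and its cones satisfy a dependence with nonzero coefficients. By Lemma~\ref{cones}(i), $O$ contains a quadrangle. By Lemma~\ref{cones}(iii), $O$ equals this quadrangle and contains all vertices of $\Pi$. Thus every non-collinear triple in $\Sigma$ lies in a quadrangle whose complement in $\Sigma$ is collinear.

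Given $c\in\Sigma\cap\ell$ and $o\in O$, apply this to $o$ and two points of $\Sigma\cap\ell$ other than $c$. We find that $c$ lies on a side of $O$ missing $o$. Since $o$ is arbitrary, $c$ is a diagonal point of $O$. Again we have three collinear diagonal points.
\smallskip

\noindent{\bf Case 3.} $\dim V=3$, $\dim U=4$ and $p=3$.
\smallskip

Euler's identity gives $\partial_yP_i(x)=\eta_i(x)\det(v_i,x,y)$, where $\eta_i\ne0$ is a linear form with $\eta_i(v_i)=0$. Let $M_i$ be the endomorphism $x\mapsto\eta_i(x)v_i$. Then $\sum c_iP_i=0$ in $\cF$ if and only if $\sum c_iM_i$ is scalar. Hence
$$\mathcal X=\{X\in\mathrm{End}(V):\eta_i(Xv_i)=0\text{ for all }i\}$$
has dimension at least $4$, and at least $5$ if $\id\notin\sg{M_i}$. It contains $\id$.

For $\xi,\xi'\in V^*$ the relation gives $\sum\xi(v_i)\xi'(v_i)\eta_i=\lambda(\xi)\xi'$ with a scalar $\lambda(\xi)$. Symmetry forces $\lambda=0$, so $\sum q(v_i)\eta_i=0$ for all quadratic forms $q$. The points of a conic over $\F_3$ are covered by two lines, so $\Sigma$ lies on no conic. It follows that $|\Sigma|\ge6+\dim\sg{\eta_i}$.

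Suppose that the $\eta_i$ have a common zero $v_0\ne0$. Then $\dim\mathcal X\ge5$. For $X\in\mathcal X$, the quadratic form $\det(v_0,x,Xx)$ vanishes on $\Sigma$, hence identically. Then $X$ is a scalar plus a map into $\sg{v_0}$, so $\dim\mathcal X\le4$. This contradiction shows that the $\eta_i$ span $V^*$, and $|\Sigma|\ge9$.

Choose $X_1,X_2,X_3\in\mathcal X$ independent modulo scalars. The vectors of quadratic forms $\omega_k=x\wedge X_kx$ are independent over $\F_3$. The cubics $m_{kl}=\det(x,X_kx,X_lx)$ vanish on $\Sigma$, and
\begin{equation}\label{syz}
m_{23}\omega_1-m_{13}\omega_2+m_{12}\omega_3=0.
\end{equation}
If all $m_{kl}$ are zero, then $\omega_k=l_k\omega$ for independent forms $l_k$ and a vector of forms $\omega$ with $x\wedge\omega=0$. Both factors must be linear, so $\omega=x\wedge v_0$ for some $v_0\ne0$. Then $X_k\equiv l_kv_0$ modulo scalars, and $v_0$ is a common zero of the $\eta_i$, which was excluded.

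So let $d$ be the degree of the greatest common divisor of the $m_{kl}$. By \eqref{syz}, $d\ne3$. If $d=2$, then $\Sigma$ lies in a conic and one point. If $d=1$, it lies in a line and four points. Both give $|\Sigma|\le8$. If $d=0$, we have three cubics with nine common zeros and no common factor. They are linearly dependent, by the theorems of B\'ezout and Max Noether. After a change of the $X_k$ we have $m_{12}=0$. Then \eqref{syz} shows that the cubic $m_{23}$ divides $\omega_2\neq0$, which is impossible.
\end{proof}

\section{Basic sets which are not cosets}

\noindent{\bf Notation.} In Sections 5--7, $f:H\to K$ is admissible and $\dim H\le7$. Put
$$R=D(H),\qquad S=D(R),\qquad V=H/R.$$
Modulo $S$, the map $f$ is a linear map plus a homogeneous function $\Theta:V\to R/S$. Let $\G$ be the space of the functions $\f\Theta$ modulo linear forms. By the definition of $R$, the map $\f\mapsto\f\Theta$ identifies $(R/S)^*$ with $\G$. The \emph{direction} of $v\in H\setminus R$ is the projective point of $V$ that it defines. It is a \emph{vertex} if $\De_vg$ is constant for some nonzero $g\in\G$. If it is not a vertex, then $T_v+S=v+R$, and $D_v=R$ by \eqref{frat}.
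\medskip

Let $C\le Y$ be $\A$-subgroups such that $\De_cf$ is $Y$-invariant for every $c\in C$. By Lemma~\ref{basic}(i),
\begin{equation}\label{add}
f(y+c)=f(y)+f(c),\quad\gamma(y+c)=\gamma(y)+\gamma(c)\qquad(y\in Y,\ c\in C,\ \gamma\in\Gamma_0).
\end{equation}
Let $\B(Y,C)$ consist of the $C$-invariant functions $\beta:Y\to C$ for which $\id+\beta$ is induced by an element of $\Gamma$. This is a vector space containing the constants. It is closed under translations of the argument, and under $\beta\mapsto\gamma\beta\gamma^{-1}$ for $\gamma\in\Gamma_0$.

\begin{lem}\label{thin}
Suppose that $S$ is thin modulo $N_v$. Then the following hold modulo $N_v$. All $\De_zf$ with $z\in R$ are $Y_v$-invariant, and $\De_vf$ is invariant under every vector under which all these functions are invariant.
\end{lem}

\begin{proof}
Assume that $N_v=0$. The first claim is Lemma~\ref{basic}(ii). If $\De_zf(x)=\De_zf(x')$ for all $z\in R$, then $\gamma=\gamma_{x'}^{-1}\gamma_x$ fixes $D_v$ pointwise. By \eqref{add}, $\gamma$ acts on $v+D_v\supseteq T_v$ as a translation. It preserves $T_v$, so $\gamma(v)=v$.
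\end{proof}

\begin{lem}\label{tie}
If $D_v=R\ne N_v$, then some nonzero $g\in\G$ is affine along $v$. Moreover, $\De_vg-\psi\De_zf$ is constant for some $z\in R$ and $\psi\in K^*$.
\end{lem}

\begin{proof}
Assume that $N_v=0$, and put $Y=Y_v$. Let $C$ be the largest $\A$-subgroup of $Y$ such that $\De_cf$ is $Y$-invariant for all $c\in C$. We first find a nonzero linear map $Q:Y\to C$ which commutes with $\Gamma_0$ and for which $\id+Q$ preserves $T_v$.

If $C=Y$, then $\Gamma_0$ induces a nontrivial linear group on $Y$. Take $Q=\gamma-\id$ for a central element $\gamma\ne\id$ of this group. If $C\ne Y$, choose $y\in Y\setminus C$ thin modulo $C$. Then $\De_yf$ is nonconstant on some coset $x+Y$. So $\gamma_x^{-1}\gamma_{x+y}$ acts on $Y$ as $\id+\beta$ with $\beta\in\B(Y,C)$ nonconstant. The $p$-group $Y_R\Gamma_0$ fixes a nonzero element of $\B(Y,C)$ modulo constants. Its representative $Q$ with $Q(0)=0$ is as required.

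Put $z=Qv\in R\cap C$. If $z$ were thin, then $Q$ would be constant on $T_v$, giving $z\in N_v$ and $Q=0$. Hence $QY=Y_z$ has an $\A$-subgroup $W_0$ of codimension $2$. The $\A$-subgroup $W=Q^{-1}(W_0)$ is a hyperplane of $R$. Choose $e\in R\setminus W$ and write $\gamma_x(v)\equiv v+\chi(x)e$ modulo $W$. Applying $Q$, we get $\gamma_x(z)\equiv z+\chi(x)Qe$ modulo $W_0$. Therefore
$$\De_vf\equiv f(v)+\chi f(e)\pmod W,\qquad \De_zf\equiv f(z)+\chi f(Qe)\pmod{W_0}.$$
The function $\chi$ is $Y$-invariant because $z\in C$. Take $g=\f\Theta$ with $\ker\f=W/S$.
\end{proof}

\begin{lem}\label{mono}
Let $C=\sg{e,w}$ be an $\A$-subgroup with $D_e=\sg w\neq 0$. Let $Y\ge C$ be spanned by basic sets whose radicals do not contain $w$. Then $Y\ne H$, and there is an $\A$-subgroup $E$ with $C\le E\le Y$ such that the following hold.
\begin{enumerate}[(i)]
\item Either $E=Y$, or $p=3$ and $Y/E$ has coordinates $x_1,x_2,x_3$ for which $\Gamma_0$ permutes the axes, and the coordinate planes, transitively.
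\item Call a function on $Y$ \emph{split} if it is an affine function plus $\sum k_i(x_i)$, the sum being absent if $E=Y$. If $z\in H$ and $D_z\le C$, then $(\De_zf)|_Y$ is split modulo $\sg w$. If also $z\in Y$, it is split.
\item If $f|_Y$ is linear modulo $C$, then it is linear.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{basic}(ii), $\De_cf$ is $Y$-invariant for $c\in C$. As $e$ is not thin, $Y\ne H$. Put $\B=\B(Y,C)$. For each of the $p$ forms $\f\in C^*$ with $\f(w)=1$, let $X_\f\geq C$ be the largest subspace under which all $\f\beta$, $\beta\in\B$, are invariant. Its cosets are the common level sets of these functions. So $\Gamma_0$ permutes these $p$ partitions as it permutes the forms $\f$, that is, transitively.

For $v\in Y$, the subspace $C_v=\{\beta(v)-\beta(0):\beta\in\B\}$ satisfies $v+C_v\subseteq T_v$. If $w\notin N_v$, then $w\notin C_v$ by \eqref{radical}, so $v$ lies in some $X_\f$. Thus $Y=\sum X_\f$. Define $E$ as in Lemma~\ref{two}. It is an $\A$-subgroup, and $Y/E$ is a direct sum of $p$ subspaces of equal dimension. Since $\dim Y/C\le4$, we get (i). Lemma~\ref{two} also shows that all members of $\B$ are split.

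In (ii), $\gamma_z$ acts on $Y$ as $\id+\beta$, where $\beta:Y\to C$ and $f\beta=\De_zf-f(z)$. If $\gamma_z$ fixes $e$, as it does when $z\in Y$, then $\beta\in\B$ by \eqref{add}. Otherwise $\gamma_z$ permutes the $X_\f$ transitively while acting trivially on $Y/C$. Then all $X_\f$ equal $Y$, so $\B$ consists of constants. The commutator of $\gamma_z$ with a translation by $y\in Y$ lies in $\id+\B$. Hence $\De_y\beta$ is constant modulo $\sg w$, and (ii) follows.

In (iii), $f|_Y$ is a linear map plus $fF$, with $F:Y\to C$ homogeneous. As above, $\De_yF\in\B$ for all $y\in Y$. So Lemma~\ref{two} applies to $F$. Thus $F$ is split, and hence linear.
\end{proof}

If $E\ne Y$, then the basic set of a nonzero vector on an axis spans $Y/E$. Every nonzero thin vector of $Y/E$ has three nonzero coordinates, so this basic set has trivial radical.

\begin{lem}\label{five}
If $\dim Y_v/N_v\le5$, then $f$ is linear on $Y_v$ modulo $N_v$.
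\end{lem}

\begin{proof}
Assume that $N_v=0$, and put $Y=Y_v$. Suppose first that $Y$ has an $\A$-subgroup $C$ of codimension at most $2$ such that $\De_cf$ is constant on $Y$ for all $c\in C$. We may assume that $C\ne Y$. Then $f|_Y$ is a linear map plus a homogeneous function $F:Y/C\to C$. Let $W$ be the least subspace modulo which $F$ is linear. By Lemma~\ref{hom}(ii), the basic sets of $f|_Y$ outside $C$ are cosets of $W$. Hence $W\le N_v=0$.

By Lemma~\ref{basic}(ii), this argument applies to $C=Y\cap Z_2$, unless $\dim Y=5$ and $C$ is non-thin of dimension $2$. In that case we use Lemma~\ref{mono}. If $E=Y$, choose $z\in Y\setminus C$ thin modulo $C$. Then $\De_zf$ is affine on $Y$, hence constant, and the argument applies to $C+\sg z$. If $E\ne Y$, then $E=C$. The $3$-dimensional case, applied in $H/C$, shows that $f|_Y$ is linear modulo $C$. Now use Lemma~\ref{mono}(iii).
\end{proof}

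\section{Proof of Theorem~\ref{T4} I: Gluing along $S$}

In this section and the next we derive a contradiction from the following assumption.

\begin{hyp}\label{H}
The admissible map $f:H\to K$ has no linearization, and $\dim H\le7$ is as small as possible.
\end{hyp}

Put $a=\dim V$ and $r=\dim R/S$. Then $a\ge2$ by Lemma~\ref{basic}(iii), and $S\ne0$ by Theorem~\ref{linear}. Let $J$ be the span of all $v$ with $S\not\le N_v$. It is an $\A$-subgroup.

\begin{thm}\label{partI}
Under Hypothesis~\ref{H}, we have $J=H$. Moreover, either $\dim S\ge3$, or $S$ is thin of dimension $2$.
\end{thm}

For a proper $\A$-subgroup $Y$, the map $f|_Y$ has a linearization. This is valid on $Y$, and it agrees with $f$ modulo every $\A$-subgroup of $Y$ modulo which $f|_Y$ is linear.

Let $W\le Y$ be $\A$-subgroups with $W\le N_v$ for all $v\notin Y$, so that $\A$ is a $Y/W$-wreath product. Suppose that a linear map valid on $Y$ and a linearization of $f$ modulo $W$ agree on $Y/W$. Then any linear map extending the first and inducing the second is a linearization of $f$. We call this \emph{gluing}; compare \cite{KR}.

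A direction is \emph{active} if it is the direction of some $v$ with $N_v\ne R$.

\begin{lem}\label{active}
Assume Hypothesis~\ref{H}.
\begin{enumerate}[(i)]
\item The active directions span $V$. Along each of them some nonzero $g\in\G$ is affine.
\item If $f|_R$ is linear modulo $N_v$ for all $v\notin R$, then the active directions are linearly dependent.
\end{enumerate}
\end{lem}

\begin{proof}
(i): If the active directions lie in $Y/R<V$, we glue with $W=R$. The second claim is clear for vertices, and follows from Lemma~\ref{tie} for the other directions.

(ii): Otherwise the active directions are represented by $v_1,\dots,v_a$ forming a basis modulo $R$. Extend a linearization $L$ of $f|_R$ by $L(v_i)=f(v_i)$. For $v=\lambda v_i+z\notin R$ with $z\in R$, we have $L(v)\equiv f(\lambda v_i)+f(z)$ modulo $N_v$. So $L$ is valid at $v$ by Lemma~\ref{basic}(i). It is valid in the inactive directions because $L\equiv f$ modulo $R$.
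\end{proof}

\begin{lem}\label{JH}
Under Hypothesis~\ref{H}, we have $J=H$.
\end{lem}

\begin{proof}
Otherwise $Y=J+R$ is proper, by \eqref{frat}. Put $\bar Y=Y/R$. A linear map valid on $Y$ induces a solution for $\Theta$ on $\bar Y$. If one such solution extends to $V$, we can glue with $W=S$. This is always so if $r=1$. If $a=2$, there are no vertices, so all active directions lie in $\bar Y$, contrary to Lemma~\ref{active}(i). As $a+r\le6$, two cases remain.
\smallskip

\noindent{\bf Case 1.} $a=3$.
\smallskip

Choose a line $\ell=\ker t$ containing $\bar Y$, and containing a vertex if possible. By Lemma~\ref{extend} there is a quadrangle of vertices $v_1,\dots,v_4$ off $\ell$. Then $r=3$ and $\dim S=1$. By Lemma~\ref{cones}(iii), $\ell$ contains no vertex, so $\ell=\bar Y$. Take $v\notin R$ with $S\not\le N_v$. By Lemmas~\ref{basic}(ii) and \ref{thin}, $\De_vf$ is $J$-invariant modulo $N_v$. Since $N_v+S\ne R$, Lemma~\ref{hom}(iii) gives $g\in\G$ such that $\De_vg-t^{p-1}$ is constant.

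The operator $\De_{v_1}\De_{v_2}\De_{v_3}$ annihilates $\G$. So it annihilates $t^{p-1}$, and $p=3$. Scale the vertices so that $\sum v_i=0$. The third difference of the cone with vertex $v_4$ is a symmetric trilinear form $\theta$ on $V/\sg{v_4}$ with $\theta(x,x,x)=0$. Hence
$$\textstyle\sum_i\theta(v_i,v_i,v_1)=-2\theta(v_1,v_2,v_3)=0.$$
By symmetry, $\sum_i\De_{v_i}^2\De_y$ annihilates $\G$ for every $y\in V$. But $\sum_i\De_{v_i}^2t^2=8\ne0$, a contradiction.
\smallskip

\noindent{\bf Case 2.} $a=4$ and $r=2$.
\smallskip

Here $\dim S=1$. Let $Z$ be the space of thin vectors in $R$, so that $S\le Z<R$. If $S\not\le N_v$, then $D(N_v)\le N_v\cap S=0$, so $N_v\le Z$. By Lemmas~\ref{basic}(ii) and \ref{thin}, $\De_vf$ is then $J$-invariant modulo $Z$. Thus $f|_Y$ is linear modulo $Z$. If $Z=S$, a linearization of $f|_Y$ induces $\Theta$ on $\bar Y$, and this extends by Lemma~\ref{pencil}(i).

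Let $\dim Z=2$. Choose a basis $\f_1,\f_2$ of $(R/S)^*$ with $\f_1(Z)=0$. Let $X/R\le\bar Y$ be the subspace given by Lemma~\ref{pencil}(ii) for $\Theta$. Then $f|_X$ is linear modulo $S$. Now apply Lemma~\ref{pencil}(i) to the nonlinear part $Y/Z\to Z$ of $f|_Y$. We obtain a linearization of $f|_Y$ which agrees with $f$ on $X$ modulo $S$, and on $Y$ modulo $Z$. By the choice of $X$, the induced solution on $\bar Y$ extends to $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partI}]
By Lemma~\ref{JH}, $J=H$. If $\dim S=1$, then $\De_zf$ is $J$-invariant for all $z\in R$. So $R$ is thin, contrary to $S\ne0$.

It remains to exclude $S=\sg{e,w}$ with $D_e=\sg w$. Let $Y$ be spanned by the basic sets whose radicals do not contain $w$. Let $X$ be spanned by those whose images in $H/\sg w$ have radicals not containing $e$. Then $X+Y=J=H$. Choose $z\in R$ non-thin modulo $\sg w$, and let $k$ be $\De_zf$ modulo $\sg w$. This function is $X$-invariant and not affine. Hence $X\ne H$, and $k|_Y$ is not affine.

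If $e\notin Y$, then $Y\le X$, which is impossible. So Lemma~\ref{mono} applies with $C=S$. It shows that $k|_Y$ is split and $E\ne Y$. A split function is affine if it is invariant under a vector with three nonzero coordinates. So the image of $X\cap Y$ in $Y/E$ contains no nonzero thin vector, that is, $X\cap Y\le E$. Now $H/(X+E)\cong Y/E$ is spanned by one basic set, contrary to Lemma~\ref{basic}(iii).
\end{proof}

\section{Proof of Theorem~\ref{T4} II: The remaining S-rings}

By Theorem~\ref{partI}, Hypothesis~\ref{H} implies that $a+r\le5$. The next three lemmas exclude all the possibilities.

\begin{lem}\label{r1}
Under Hypothesis~\ref{H}, we have $r\ge2$.
\end{lem}

\begin{proof}
Suppose that $\G=\sg g$, and choose a basis of $V$ consisting of active directions $v_i$. By Lemmas~\ref{active}(i) and \ref{hom}(iv), $p=3$, and we may assume that $g$ contains the monomial $x_1x_2x_3$. So $\De_{v_1}g,\De_{v_2}g,\De_{v_3}g$ are independent modulo constants.

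If $S$ is thin of dimension $2$, write $R=\sg e+S$. By Lemma~\ref{tie}, these three functions are, modulo constants, combinations of the two components of $\De_ef-f(e)$. This is impossible. Hence $\dim S=3$, $a=3$, and we may take $g=x_1x_2x_3$. This function has no vertex and is affine only along the three axes. So the active directions are independent, and $Y_v=\sg v+R$ has dimension $5$ for all $v\notin R$. Lemma~\ref{five} now contradicts Lemma~\ref{active}(ii).
\end{proof}

\begin{lem}\label{a3}
Under Hypothesis~\ref{H}, we have $(a,r)\ne(3,2)$.
\end{lem}

\begin{proof}
Assume the contrary. Then $S$ is thin of dimension $2$. By Lemmas~\ref{cones}(ii) and \ref{active}(i), there are at most two vertices.
\smallskip

\noindent{\bf Claim (a).} \emph{$f|_R$ is linear.}
\smallskip

Let $W\le S$ be the least subspace modulo which $f|_R$ is linear. Let $Y=\{v:D_v\le S\}$, a proper $\A$-subgroup. If $v\notin Y$, choose $y\in D_v\setminus S$. By Lemma~\ref{basic}(ii), $\De_yf$ is constant on $R$ modulo $S\cap N_v$. As $r=2$, Lemma~\ref{hom}(ii) gives $W\le N_v$.

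Suppose that $W\ne0$, and take a linearization of $f$ modulo $W$. Its restriction to $Y/W$ lifts to a linear map valid on $Y$. This is clear if $W=S$. If $\dim W=1$, let $\pi:K\to S$ be a linear projection, and apply Lemma~\ref{pencil}(iii) to $\pi f:H\to S$. Indeed, $f-\pi f$ is linear on $Y$, and for $v\in Y$ the constraints $(v,\f)$ of $\pi f$ are those with $\f(D_v)=0$. Gluing now gives a contradiction.
\smallskip

For each projective point $\f$ of $S^*$, let $J_\f$ be spanned by all $v$ with $\f(N_v\cap S)=0$. We call these $v$ the \emph{generators} of $J_\f$. Then $\sum J_\f=J=H$. For $z\in R$ put $\beta_z=\De_zf-f(z)$. By Lemma~\ref{basic}(ii), $\f\beta_z$ is $J_\f$-invariant. So Lemma~\ref{two} applies, with an $\A$-subgroup $E$. The differences of $\beta_z$ along $E$ are constant, and hence zero by \eqref{even}. Each $\f$ makes some $\f\beta_z$ nonconstant, so $J_\f+E\ne H$.

Let $V_\f$ and $\bar E$ be the images of $J_\f$ and $E$ in $V$. Factoring $D(H/E)$ out of $H/E=\bigoplus(J_\f+E)/E$, we obtain
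$$\textstyle V/\bar E=\bigoplus(V_\f+\bar E)/\bar E,$$
with at least two nonzero summands. In particular $\dim\bar E\le1$. So $V$ has a basis $v_1,v_2,v_3$ in which $\bar E$ and all $V_\f$ are proper coordinate subspaces.
\smallskip

\noindent{\bf Claim (b).} \emph{For some such basis, the linear map agreeing with $\Theta$ on it is a solution for $\Theta$.}
\smallskip

Suppose that some $V_\f=\ell$ has dimension $2$. For each generator $v\notin R$ of $J_\f$ there is a nonzero $g\in\G$ such that $\De_vg$ is $\ell$-invariant. This is clear for a vertex, and otherwise it follows from Lemma~\ref{thin} applied in $H/\ker\f$. Take two generators with different directions. If their functions $g$ are independent, then $\Theta$ is linear on $\ell$, and no vertex lies off $\ell$. If they are proportional, then Lemma~\ref{hom}(iii) gives a vertex on $\ell$. So at most one vertex lies off $\ell$.

We may assume that $\ell=\sg{v_1,v_2}$ and $\bar E\le\sg{v_2}$. Then $v_1$ can be chosen freely in $\ell\setminus\sg{v_2}$. Choose it so that every vertex has a zero coordinate, and apply Lemma~\ref{triple}.

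Now suppose that all $V_\f$ have dimension at most $1$. Then $v_1,v_2,v_3$ are active directions lying in three different $V_\f$. For each $i$ there is a nonzero $g_i\in\G$, affine along $v_i$, such that $\De_{v_i}g_i$ is a constant plus a (possibly zero) component of some $\beta_z$; see Lemma~\ref{tie}. Lemma~\ref{two} gives $\De_{v_1}\De_{v_2}\De_{v_3}g_i=0$. By Lemma~\ref{hom}(iv) the $g_i$ cannot all be proportional, so they span $\G$. Lemma~\ref{triple} again proves the claim.
\smallskip

Let $L$ be the linear map agreeing with $f$ on $R$ and on preimages of $v_1,v_2,v_3$. By Claim (b), $L$ is valid at $v$ if $S\le N_v$. By Lemma~\ref{basic}(i), it is valid at $v$ if $v+R$ lies on an axis.

Any other $v$ is a generator of some $J_\f$ with $\dim V_\f=2$. As $v\notin E$, this $\f$ is unique, so $N_v\cap S=\ker\f$. Also $R\le J_\f$: since no cone has two vertices, \eqref{frat} gives $D_y+D_{y'}=R$ whenever $y,y'$ have different directions. By Lemma~\ref{thin}, $\De_yf$ is constant on $J_\f$ modulo $N_v$ for all $y$ in the hyperplane $\sg v+R$ of $J_\f$. So $f$ is linear on $J_\f$ modulo $N_v$, and $L(v)\equiv f(v)$ modulo $N_v$. Thus $L$ is a linearization, a contradiction.
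\end{proof}

\begin{lem}\label{a2}
Under Hypothesis~\ref{H}, we have $a\ne2$.
\end{lem}

\begin{proof}
Let $a=2$. Then there are no vertices, and $\dim S\le3$ by Lemma~\ref{r1}. Each direction $i$ corresponds to a hyperplane $H_i=\ker t_i$ of $H$, and $Y_v=H_i$ for $v\in H_i\setminus R$. At least two directions are active.

By Lemma~\ref{hom}, the members of $\G$ which are affine along an active direction $i$ form a $1$-dimensional space, and these spaces are distinct. Their annihilators give distinct hyperplanes $M_i$ of $R$ containing $S$. By \eqref{frat}, for an $\A$-subgroup $W<R$ and $v\in H_i\setminus R$,
\begin{equation}\label{M}
\De_vf\text{ is $H_i$-invariant modulo }W\ \Longrightarrow\ W+S=M_i.
\end{equation}

\noindent{\bf Claim (a).} \emph{$f$ is linear on $Y_v$ modulo $N_v$ for all $v\notin R$.}
\smallskip

By Lemmas~\ref{thin} and \ref{five} and Theorem~\ref{partI}, it suffices to exclude the case $\dim S=3$, $r=2$, $N_v=0$. Let $Y=Y_v=H_i$. Take another active direction $j$, and let $N\ne R$ be the radical of a basic set in that direction. Then $R$ is not thin modulo $N$. If an $\A$-subgroup of $R$ is not thin modulo $N$, then by Lemmas~\ref{basic}(ii) and \ref{hom}(iii) it contains a vector $z$ with
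\begin{equation}\label{star}
\De_zf\equiv f(z)+t_j^{p-1}u\pmod N,\qquad u\notin f(N).
\end{equation}

Suppose first that $\De_cf$ is constant on $Y$ for all $c\in S$. Then $f|_Y$ is a linear map plus a homogeneous function $F:Y/S\to S$. For $y\in T_v$, write the basic set of $y$ for $f|_Y$ as $y+U_y\subseteq T_v$. As $N_v=0$, we have $\bigcap U_y=0$, and $U_y\ne S$ by \eqref{radical}. The image of $T_v$ in $Y/S$ is an affine plane. If the space $\cF$ of $F$ had dimension $3$, then all points of this plane would be vertices of $\cF$, contrary to Lemma~\ref{cones}(iii). So $\cF$ is spanned by at most two cones with vertices in $T_v$. Hence $\De_y\De_{y'}F=0$ for some $y,y'\in T_v$. This contradicts \eqref{star}, since $\De_y\De_{y'}t_j^{p-1}\ne0$.

Thus some $\De_cf$ with $c\in S$ is not affine on $Y$. Then $c\notin Z_2$, so $C=S\cap Z_2$ is non-thin of dimension $2$. Lemma~\ref{mono} applies, and $E\ne Y$. So $p=3$ and $\dim E=3$. Lemma~\ref{thin}, applied to a vector on an axis of $Y/E$, and \eqref{M} give $E+S=M_i$. Both $E/C$ and $S/C$ have dimension $1$, so $M_i$ is thin modulo $C$. Hence $\De_zf$ is split on $Y$ for all $z\in M_i$.

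The form $t_j$ is nonzero on each axis, so $t_j^2$ is not split. By \eqref{star}, $M_i$ is thin modulo $N$. Now Lemma~\ref{thin} and \eqref{M} give $N+S=M_j$. So $R=M_i+M_j$ is thin modulo $N$, a contradiction.
\smallskip

By Claim (a) and Lemma~\ref{active}(ii), at least three directions are active.
\smallskip

\noindent{\bf Claim (b).} \emph{Exactly three directions are active, and $S$ is thin.}
\smallskip

Put $R_1=R$ and $R_{k+1}=D(R_k)$. The \emph{level} of an active direction $i$ is the least $k$ such that $i$ is active for $f$ modulo $R_{k+1}$. Then $k\ge2$, and some basic set of $H/R_{k+1}$ in direction $i$ has a radical $N/R_{k+1}$ with $R_k\not\le N$. Choose a nonzero form $\f_i$ on $R_k/R_{k+1}$ vanishing on $N\cap R_k$. By Lemmas~\ref{basic}(ii) and \ref{hom}(iii),
$$\f_i(\De_zf-f(z))=\sigma_i(z)\,t_i^{p-1}\qquad(z\in R_{k-1}),$$
where $\sigma_i$ is a nonzero linear form. If $k=2$, then $\sigma_i$ vanishes on $N+S$. So $\ker\sigma_i=M_i$, by Lemma~\ref{thin} and \eqref{M}.

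Consider a minimal dependence $\sum c_i\f_i=0$ within one level. Evaluation in any direction $j$ gives $\sum_{i\ne j}c_i\sigma_i=0$. So all $p+1\ge4$ directions occur, and their forms $\sigma_i$ are proportional. For $k=2$ this is impossible, as the $M_i$ are distinct. For $k\ge3$ it is impossible, as $\dim R_k/R_{k+1}\le2$. Hence at most $\dim S\le3$ directions are active. So there are exactly three, and the $\f_i$ of level $k$ form a basis of $(R_k/R_{k+1})^*$.

Suppose that $R_3\ne0$. Take $v$ with $N_v\ne R$ in a direction of level at least $3$. Then $S\not\le N_v$, so by \eqref{frat} a nonzero form $\f$ on $S/R_3$ vanishes on $N_v\cap S$. Write $\f=\sum c_i\f_i$, a sum over at most two directions of level $2$. Claim (a) gives $0=\f(\De_zf(v)-f(z))=\sum c_i\sigma_i(z)$ for all $z\in R$. This is impossible, as the $M_i$ are distinct.
\smallskip

Number the active directions $1,2,3$, and let $W_i=\bigcap\{N_v:v\in H_i\setminus R\}$. By Lemma~\ref{thin}, $\De_yf$ is $H_i$-invariant modulo $W_i$ for all $y\in H_i$. So $W_i+S=M_i$, and $W_2+W_3=R$ by \eqref{frat}. Choose $v_i\in H_i\setminus R$ with $v_3=v_1+v_2$. As $f(v_3)-f(v_1)-f(v_2)\in f(W_2)+f(W_3)$, a linearization of $f|_R$ has a linear extension $L$ with $L(v_i)\equiv f(v_i)$ modulo $W_i$ for $i=1,2,3$. As in the proof of Lemma~\ref{active}(ii), $L$ is a linearization of $f$, a contradiction.
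\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Under Hypothesis~\ref{H} we have $a\ge2$ and $a+r\le5$. Lemmas~\ref{r1}--\ref{a2} exclude every such pair.
\end{proof}

By Proposition~\ref{reduction}, Theorems~\ref{T3} and \ref{T1} follow.

\section{Proof of Theorem~\ref{T2}: The group $\Z_5^8$}

In view of Theorem~\ref{T1} and \cite{Mo}, only the following statement remains to be proved.

\begin{thm}\label{ex}
The group $\Z_5^8$ is not a CI-group.
\end{thm}

The shape of the connection sets, and the use of $p$th powers divided by $p$, follow Somlai \cite{So}. The underlying configuration of eight points is not new: it is one of the rank $4$ matroids with a disconnected realization space, cf.\ \cite{CoL}. Put
$$A(b,c)=\begin{pmatrix}1&b&b&b\\1&1&1&0\\1&c&0&b\\1&0&1&1\end{pmatrix},\qquad A=A(-1,2).$$
The integer matrix $A$ is invertible modulo $5$. The following nine minors, listed by rows and columns, vanish modulo $5$:
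$$4|2,\quad3|3,\quad2|4,\quad24|13,\quad12|23,\quad14|34,\quad13|14,\quad234|124,\quad134|123.$$

\begin{lem}\label{lift}
No integer matrix congruent to $A$ modulo $5$ has all nine minors divisible by $25$.
\end{lem}

\begin{proof}
Work modulo $25$. Scale rows and columns so that the first column and the entries $(2,2),(2,3),(4,4)$ consist of ones. The first seven minors force the shape $A(b,c)$. The last two give $c=1-b$ and $c-b-bc=0$. Hence $b^2-3b+1=0$, that is, $(2b-3)^2=5$. This is impossible modulo $25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex}]
For the $j$th minor, choose a nonzero left null vector and a nonzero right null vector of the corresponding submatrix modulo $5$. Lift them to an integer row $\xi_j$ and an integer column $u_j$ of length $4$, with the same supports.

Let $B$ be an integer matrix. If $\xi_j(A+5B)u_j\equiv0\pmod{25}$, then the $j$th minor of $A+5B$ is divisible by $25$; to see this, complete the two null vectors to bases. By Lemma~\ref{lift}, the linear system $\xi_jBu_j=-\xi_jAu_j/5$ has no solution $B$ over $\F_5$. So, after multiplying the $u_j$ by suitable integers, we have
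$$\textstyle\sum_ju_j\xi_j\equiv0\pmod5,\qquad\sum_j\xi_jAu_j\not\equiv0\pmod{25}.$$
Let $V=U=\F_5^4$. The residue of $m^5$ modulo $25$ depends only on $m$ modulo $5$, so the formula
$$\textstyle F(x)=\frac15\sum_j(\xi_jx)^5u_j$$
defines a function $F:V\to U$.

Let $v_1,\dots,v_8$ be the columns of $I$ followed by those of $A$. Let $\f_1,\dots,\f_8$ be the rows of $-A$ followed by those of $I$. Then $\sum v_i\otimes\f_i=0$. If $5\nmid\xi_jv_i$, then $5\mid\f_iu_j$, and even $\f_iu_j=0$ when $i>4$. It follows that $\De_{v_i}(\f_iF)$ is the constant
$$c_i=\sum_{j:\ 5\nmid\xi_jv_i}\frac{(\xi_jv_i)(\f_iu_j)}5,\qquad\text{and}\qquad\sum_ic_i=-\frac15\sum_j\xi_jAu_j\ne0\ \text{ in }\F_5.$$
Define inverse-closed subsets of $V\oplus U$ by
$$C=\bigcup_i\pm\{(v_i,u):\f_iu=0\},\qquad C'=\bigcup_i\pm\{(v_i,u):\f_iu=c_i\}.$$
The map $(x,u)\mapsto(x,u+F(x))$ is an isomorphism between their Cayley graphs.

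Suppose that a linear bijection $\alpha$ maps $C$ onto $C'$. The $v_i$ are pairwise non-proportional and form two bases, so at most four of them lie in a plane. Hence the set $\{\pm v_i\}$ contains no affine line. Thus $\alpha$ maps the sixteen affine subspaces making up $C$ onto those making up $C'$. The subspace $V\oplus0$ meets all of the former, so its image meets all of the latter. This image is therefore the graph of a linear map $L:V\to U$ with $\f_iL(v_i)=c_i$ for all $i$. Summing over $i$ gives $\sum c_i=0$, a contradiction.
\end{proof}

For $p\ge7$, the exact value of $d(p)$ remains open.

\end{document}
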